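\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the worst case expansion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braunfeld and Laskowski determined when a given relation can be placed on a model of a given complete theory so that the result is not monadically NIP. We give a short proof of their theorem that uses neither forking nor any earlier result about monadic properties. It rests on one dichotomy: either a structure is a reduct of a structure consisting of permutations and unary predicates, or its monadic expansions uniformly define equivalence relations with many large classes.
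\end{abstract}

\maketitle

\section{Introduction}

Baldwin and Shelah \cite{BS} proposed classifying a theory by what becomes definable when arbitrary unary predicates are added to its models. Requiring all such expansions to be NIP, stable, or NFCP gives three successively smaller classes of theories. Adding even a very simple binary relation can lead out of the largest of them. For example, an equivalence relation with infinitely many infinite classes is monadically stable. But if we add a matching with one edge between every two classes, then a unary predicate marking some of the edges draws any graph we like on the set of classes. Braunfeld and Laskowski \cite{BL} showed that, apart from degenerate cases, only monadic NFCP prevents this behavior. The degenerate cases are the following.

\begin{definition}
A set $Y\subseteq X^k$ is \emph{monadically definable} if it is definable in $(X,U_1,\dots,U_n)$ for some $U_1,\dots,U_n\subseteq X$. A complete theory is \emph{purely monadic} if all definable sets in all of its models are monadically definable.
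\end{definition}

So $Y$ is monadically definable exactly when it is definable in a purely monadic structure on $X$.

\begin{theorem}[{\cite[Theorem 1.2]{BL}}]\label{main}
Let $T$ be a complete theory that is not purely monadic, let $\lambda\ge|T|$ be a cardinal, and let $Y\subseteq\lambda^k$ be a set that is not monadically definable.
\begin{enumerate}
\item If $T$ is monadically NFCP and $Y$ is definable in a monadically NFCP structure on $\lambda$, then $(M,Y)$ is monadically NFCP for every $M\models T$ with universe $\lambda$.
\item In every other case, there is $M\models T$ with universe $\lambda$ such that $(M,Y)$ is not monadically NIP.
\end{enumerate}
\end{theorem}

The proof in \cite{BL} starts from Laskowski's theorem that monadic NFCP is equivalent both to mutual algebraicity and to weak minimality with triviality \cite{L13}, which in turn depends on the quantifier elimination of \cite{L09}. It then treats stable and unstable theories separately. The first case uses forking and the triviality of stable, monadically NIP theories \cite{BS}. The second uses Simon's reduction of the order property to single variables \cite{Si}. Two overlay constructions finish the argument.

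Our proof uses none of these results, does not distinguish stable from unstable theories, and needs one overlay. Beyond compactness and basic properties of types and algebraic closure, it quotes only Robinson's joint consistency theorem. Two choices make this possible. First, we let the unary predicates change with the size of the configuration sought, so that a pigeonhole argument can replace forking. Second, we name \emph{every} subset of the structure. This splits each definable graph of bounded degree into definable permutations, after which quantifier elimination is an induction on single elements.

Several ingredients come from earlier work. Our two configurations and their overlay are adapted from \cite[Theorem 3.2, Lemma 4.5, Proposition 5.3]{BL}. Theorem~\ref{char} is in substance Laskowski's characterization \cite[Theorem 3.3]{L13}, with permutations in place of mutually algebraic sets. From his proof we take the formula witnessing the FCP and the grid in Lemma~\ref{trivial}; he credits the strongly minimal case of the latter to Baizhanov and Baldwin. Counting the types over a finite set that have many realizations is an idea of Laskowski and Terry \cite{LT}. Measuring relations against unary predicates, permutations, and equivalence relations goes back to Shelah \cite{Sh}, and a related dichotomy for classes of graphs appears in \cite{BNOS}. What is new here is the direct route through these ideas.

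Section~2 defines the two configurations, rows and matchings. Section~3 finds permutations that describe any structure without rows, and Section~4 deduces the characterization of monadic NFCP. Section~5 overlays rows with matchings and proves Theorem~\ref{main}.

\section{Preliminaries}

A formula $\phi(\bar x,\bar y)$ is \emph{NFCP} in a structure if there is $n$ such that every finite set of instances $\phi(\bar x,\bar b)$ with no common solution has a subset of size at most $n$ with no common solution. It has the \emph{independence property} if for every $n$ there are $\bar b_0,\dots,\bar b_{n-1}$ such that, for each $s\subseteq n$, some $\bar a$ satisfies $\phi(\bar a,\bar b_i)$ exactly for $i\in s$. Both conditions depend only on the theory of the structure. A complete theory is \emph{NFCP} if all its formulas are, and \emph{NIP} if none has the independence property. It is \emph{monadically NFCP (NIP)} if every expansion of each of its models by unary predicates has an NFCP (NIP) theory. We apply these terms to a structure when they apply to its theory.

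Definable sets may use parameters. We call $M$ a \emph{reduct} of $N$ if they have the same universe and every symbol of $M$ is definable in $N$. Clearly NFCP passes to reducts.

\begin{definition}
Let $M$ be an $L$-structure. The formulas $\eps$ and $\mu$ below are in $L$ together with finitely many new unary predicates.
\begin{itemize}
\item $M$ \emph{has rows} if there is $\eps(x,y)$ such that, for every $n$, some interpretation of the new predicates in $M$ and some distinct elements $p_{i,j}$ $(i,j<n)$ satisfy
\[\eps(p_{i,j},p_{k,l})\iff i=k.\]
\item $M$ \emph{has matchings} if there is $\mu(x,y)$ such that, for every $n$, some interpretation of the new predicates in $M$ and some $2n$ distinct elements $u_i,v_i$ $(i<n)$ satisfy
\[\mu(u_i,v_j)\iff i=j.\]
\end{itemize}
\end{definition}

The interpretations may depend on $n$, but the formula may not. Rows give matchings, by taking $\mu=\eps$, $u_i=p_{i,0}$, and $v_i=p_{i,1}$. Either configuration can be chosen to avoid a given finite set $F$: take one of size $n+|F|$ and discard the rows or pairs that meet $F$. Finally, if $M$ has rows or matchings, then by compactness the corresponding configuration indexed by $\omega$ occurs in a monadic expansion of some model of $\Th(M)$. By L\"owenheim--Skolem, this model can have any cardinality at least $|L|+\aleph_0$.

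\begin{fact}[Robinson; {\cite[Theorem 2.2.23]{CK}}]\label{rob}
If consistent theories $T_1,T_2$ in languages $L_1,L_2$ contain the same complete $(L_1\cap L_2)$-theory, then $T_1\cup T_2$ is consistent.
\end{fact}

\section{Finding permutations in structures without rows}

Given a structure $M$, let $M^\sharp$ be its expansion by a unary predicate for every subset of $M$. A formula mentions only finitely many of these predicates, so if $M^\sharp$ has rows or matchings then so does $M$.

Throughout this section, $M$ is an infinite structure without rows, and we work in a sufficiently saturated $\CC\succeq M^\sharp$. Types and algebraic closure are taken in the language of $M^\sharp$, and $\bar a\equiv\bar a'$ means $\tp(\bar a)=\tp(\bar a')$. Each element of $M$ is named by a predicate, so $\acl(\emptyset)=M$.

\begin{lemma}\label{unique}
If $\bar a\equiv\bar a'$, $c\equiv c'$, $c\notin\acl(\bar a)$, and $c'\notin\acl(\bar a')$, then $\bar ac\equiv\bar a'c'$.
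\end{lemma}

\begin{proof}
Fix a formula $\phi(x,\bar y)$, where $\bar y$ has length $k\ge1$. For $Z\subseteq M$, the formula
\[\forall\bar y\in Z^k\,\big(\phi(x,\bar y)\leftrightarrow\phi(x',\bar y)\big)\]
defines an equivalence relation on $M$. As $M$ has no rows, there is $n$ such that, for every $Z$, fewer than $n$ classes have $n$ or more elements. Call these classes large.

Take any $2^n$ tuples $\bar b\in M^k$, and let $Z$ be the set of their entries. There are at most $2^{|Z|^k}$ classes, so at most $m:=n\cdot2^{(k2^n)^k}$ elements lie outside the large ones. Each of the sets $\phi(M,\bar b)$ is a union of classes. By pigeonhole, two of our tuples give sets containing the same large classes, and these two sets differ in at most $m$ points.

Hence there is a finite maximal family $S_1,\dots,S_r$ of sets of the form $\phi(M,\bar b)$ that pairwise differ in more than $m$ points. Every $\phi(M,\bar b)$ then differs from some $S_t$ in at most $m$ points. The $S_t$ are named by predicates, so this statement is first order and holds in $\CC$. Choose $t$ that works for $\bar a$, and hence for $\bar a'$. The exceptional points are algebraic over $\bar a$ and $\bar a'$ respectively, so
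\[\phi(c,\bar a)\iff S_t(c)\iff S_t(c')\iff\phi(c',\bar a').\qedhere\]
\end{proof}

\begin{lemma}[Exchange]\label{exchange}
If $a\in\acl(\bar db)\setminus\acl(\bar d)$, then $b\in\acl(\bar da)$.
\end{lemma}

\begin{proof}
Suppose $b\notin\acl(\bar da)$. Choose distinct $a_0,a_1,\dots$ with $\bar da_i\equiv\bar da$, and then $b'\equiv b$ outside $\acl(\bar da_0a_1\dots)$. Lemma~\ref{unique} gives $\bar da_ib'\equiv\bar dab$ for all $i$. Thus $\tp(a/\bar db)$ is conjugate to a type with infinitely many realizations, a contradiction.
\end{proof}

\begin{lemma}\label{trivial}
If $c\in\acl(\bar e)\setminus M$, then $c\in\acl(e)$ for some entry $e$ of $\bar e$.
\end{lemma}

\begin{proof}
Shrink $\bar e$ to a minimal tuple over which $c$ is algebraic. It is nonempty; suppose toward a contradiction that it has at least two entries, say $\bar e=\bar dab$. By minimality, $a\notin\acl(\bar d)$, $b\notin\acl(\bar da)$, and $c\notin\acl(\bar da)\cup\acl(\bar db)$. By exchange, each of $a,b,c$ is algebraic over $\bar d$ and the other two. Choose a formula $\phi(x,y,z,\bar d)$, true of $(a,b,c)$, all of whose solutions have this last property.

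Fix $n$. Successively choose $a_0,\dots,a_{n-1}$ realizing $\tp(a)$ and $b_0,\dots,b_{n-1}$ realizing $\tp(b)$, each outside the algebraic closure of $\bar d$ and the earlier choices. By exchange, none of these $2n$ elements is algebraic over $\bar d$ and the rest. Two applications of Lemma~\ref{unique} give $\bar da_ib_j\equiv\bar dab$, so there are $c_{i,j}$ with $\phi(a_i,b_j,c_{i,j},\bar d)$. If $\phi(a_k,b_l,c_{i,j},\bar d)$ holds, then
\[a_k\in\acl(\bar db_lc_{i,j})\subseteq\acl(\bar da_ib_jb_l),\]
so $k=i$, and symmetrically $l=j$. Thus
\[\phi(a_k,b_l,c_{i,j},\bar d)\iff(k,l)=(i,j).\]

Since $M^\sharp\preceq\CC$, we can find $\bar d,a_i,b_j,c_{i,j}$ with this displayed property inside $M$. It forces the $c_{i,j}$ to be distinct. Let new predicates $A$ and $B$ name $\{a_i:i<n\}$ and $\{b_j:j<n\}$, and name each entry of $\bar d$ by a further predicate. Then
\[\exists x\in A\ \exists y,y'\in B\,\big(\phi(x,y,z,\bar d)\wedge\phi(x,y',z',\bar d)\big)\]
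holds of $(z,z')=(c_{i,j},c_{k,l})$ exactly when $i=k$. The formula does not depend on $n$, so $M$ has rows, a contradiction.
\end{proof}

Let $G$ be the group of permutations of $M$ that are definable in $M^\sharp$. Each $g\in G$ also defines a permutation of $\CC$.

\begin{lemma}\label{perm}
If $c\in\acl(\bar e)\setminus M$, then $c=g(e)$ for some $g\in G$ and some entry $e$ of $\bar e$.
\end{lemma}

\begin{proof}
By the last two lemmas, $c$ is interalgebraic with an entry $e$, and we may assume $c\ne e$. Choose a formula true of $(e,c)$ with boundedly many solutions in either variable for each value of the other. Symmetrizing it and deleting loops gives a $\emptyset$-definable graph of bounded degree in which $ec$ is an edge.

Greedily color this graph on $M$ with finitely many colors, so that vertices at distance $1$ or $2$ get different colors. The edges between any two given colors are then pairwise disjoint. The permutation that swaps the ends of these edges and fixes all other points lies in $G$, because the colors are named in $M^\sharp$. So finitely many $g\in G$ suffice to write every edge as $\{x,g(x)\}$. This is first order, and therefore applies to the edge $ec$.
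\end{proof}

\begin{proposition}\label{qe}
Every set definable in $M$ is defined by a boolean combination of formulas $U(x)$ and $x=g(y)$, where $U\subseteq M$ and $g\in G$.
\end{proposition}

\begin{proof}
By compactness, it suffices to show that two tuples from $\CC$ satisfying the same formulas of these two kinds have the same type. We induct on their length. Given such tuples $\bar ac$ and $\bar a'c'$, we have $\bar a\equiv\bar a'$ by induction, and $c\equiv c'$ since every subset of $M$ is named. If $c\in\acl(\bar a)$, then by Lemma~\ref{perm} either $c\in M$ or $c=g(a_i)$ for some $g\in G$ and some $i$. Accordingly $c'=c$ or $c'=g(a_i')$, and so $\bar ac\equiv\bar a'c'$. The case $c'\in\acl(\bar a')$ is symmetric, and the remaining case is Lemma~\ref{unique}.
\end{proof}

\section{Sets definable from permutations and unary predicates}

For an infinite set $X$, let $\Pi(X)$ be the structure on $X$ with a function symbol for every permutation of $X$ and a predicate for every subset of $X$. In this section we show that the monadically NFCP structures on $X$ are precisely the reducts of $\Pi(X)$.

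\begin{lemma}\label{nfcp}
$\Pi(X)$ has quantifier elimination and is NFCP.
\end{lemma}

\begin{proof}
Every atomic formula is equivalent to some $U(x)$, or to some $x=g(y)$ with $x,y$ distinct variables. We eliminate $\exists x$ from a conjunction of such formulas and their negations. If some conjunct is equivalent to an equation $x=g(y)$, substitute $g(y)$ for $x$. Otherwise, the conjuncts involving $x$ say that $x$ lies in a set $U$ and differs from finitely many terms $g(y)$. If $U$ is infinite, they can always be satisfied and we delete them. If $U$ is finite, take the disjunction over its elements $c$, noting that $c\ne g(y)$ is a unary predicate of $y$.

We show that $\phi(\bar x,\bar y)$ is NFCP by induction on the length $\ell$ of $\bar x$, the case $\ell=0$ being trivial. A \emph{hyperplane} is a subset of $X^\ell$ given by one equation $x_i=c$. Apply the induction hypothesis to $\phi$ with each $x_i$ in turn moved among the parameter variables. This gives $n$ such that any finite set of instances with no common solution on a hyperplane has a subset of size at most $n$ with none on that hyperplane.

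Write $\phi$ as a boolean combination of formulas in $\bar x$ alone, formulas in $\bar y$ alone, and at most $m$ equations $x_i=g(y_j)$. The formulas in $\bar x$ partition $X^\ell$ into finitely many cells, say $r$. Each instance of $\phi$ has at most $m$ exceptional hyperplanes, off which its truth value is constant on each cell. Increase $m$ so that any cell covered by finitely many hyperplanes is covered by $m$ of them.

Let $\Phi$ be a finite set of instances with no common solution, and let $C$ be a cell. If $C$ is not covered by $m$ hyperplanes, it has a point lying on no exceptional hyperplane of any member of $\Phi$. Some member fails at this point, and so its solutions in $C$ all lie on its own exceptional hyperplanes. In either case, at most one member of $\Phi$ is needed to confine the solutions in $C$ to $m$ hyperplanes, and at most $mn$ more exclude those. Doing this for every cell, we get at most $r(1+mn)$ members of $\Phi$ with no common solution.
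\end{proof}

\begin{theorem}\label{char}
For a structure $M$ with infinite universe $X$, the following are equivalent.
\begin{enumerate}
\item $M$ is monadically NFCP.
\item $M$ does not have rows.
\item $M$ is a reduct of $\Pi(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose $\eps$ gives $M$ rows. Take an infinite configuration $(p_{i,j}:i,j<\omega)$ in a monadic expansion of a model of $\Th(M)$, and name $Z=\{p_{i,j}:j\le i\}$. For each $i$, consider the instances of
\[Z(x)\wedge\eps(x,y)\wedge x\ne y\]
at $y=p_{i,0},\dots,p_{i,i}$. These $i+1$ instances have no common solution, but any $i$ of them have one. So this formula is not NFCP.

$(2)\Rightarrow(3)$ follows from Proposition~\ref{qe}.

$(3)\Rightarrow(1)$. Let $M'$ be a monadic expansion of a model of $\Th(M)$, with its new predicates distinct from the symbols of $\Pi(X)$. By Fact~\ref{rob}, $\Th(M')\cup\Th(M,\Pi(X))$ has a model, with universe $X'$ say. In this model, each symbol of $M$ is defined from permutations and subsets of $X'$, and the remaining symbols of $M'$ are subsets of $X'$. Thus $\Th(M')$ is the theory of a reduct of $\Pi(X')$, and is NFCP by Lemma~\ref{nfcp}.
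\end{proof}

\begin{lemma}\label{match}
If some set definable in $M$ is not monadically definable, then $M$ has matchings.
\end{lemma}

\begin{proof}
The hypothesis makes $M$ infinite. Rows give matchings, so we may assume $M$ has no rows and apply Proposition~\ref{qe}. A permutation moving only finitely many points has a monadically definable graph, so some $g\in G$ moves infinitely many points. Greedily choose $u_0,u_1,\dots$ so that all the elements $u_i$ and $v_i:=g(u_i)$ are distinct. The formula defining $y=g(x)$ in $M^\sharp$ then gives matchings.
\end{proof}

\section{Rows and matchings together define all graphs}

We now carry out the example from the introduction, one finite piece at a time. For a permutation $\sigma$ of the universe of $N$, let $\sigma(N)$ be the copy of $N$ onto which $\sigma$ is an isomorphism.

\begin{proposition}\label{overlay}
Let $N_1,N_2$ be structures in disjoint languages with universe $\lambda$. If $N_1$ has rows and $N_2$ has matchings, then $(N_1,\sigma(N_2))$ is not monadically NIP for some permutation $\sigma$ of $\lambda$.
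\end{proposition}

\begin{proof}
Let $\eps$ and $\mu$ be the witnessing formulas, using disjoint sets of new predicates. At each stage $n\ge1$, choose rows $(p_{i,j}:i,j<2n)$ in $N_1$ and a matching of $n^2+1$ pairs in $N_2$, each avoiding the points chosen earlier in the same structure. Index $n^2$ of the pairs as $(u_{i,j},v_{i,j})$ for $i,j<n$, and set
\[\sigma(u_{i,j})=p_{i,j},\qquad\sigma(v_{i,j})=p_{n+j,i}.\]
Together the stages define a countable partial injection. Every stage leaves some of its points out of the domain and some out of the range, so both have complement of size $\lambda$. Extend $\sigma$ to a permutation of $\lambda$.

With two further unary predicates $Z$ and $Z'$, let $\theta(y,y')$ be
\[\exists x\in Z\ \exists x'\in Z'\,\big(\eps(x,y)\wedge\mu(x,x')\wedge\eps(x',y')\big).\]
Given $n$ and any $R\subseteq n\times n$, expand $(N_1,\sigma(N_2))$ as follows. Interpret the predicates in $\eps$ and $\mu$ as at stage $n$, transporting the latter by $\sigma$, and put
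\[Z=\{p_{i,j}:(i,j)\in R\},\qquad Z'=\{p_{n+j,i}:i,j<n\}.\]
Witnesses for $\theta(p_{i,0},p_{n+j,0})$ must have the form $x=p_{i,l}$ and $x'=p_{n+j,k}$, and $\mu$ holds of these exactly when $(i,l)=(k,j)$. Hence
\[\theta(p_{i,0},p_{n+j,0})\iff(i,j)\in R.\]
So the single formula $\theta$ realizes each finite bipartite graph in some monadic expansion of $(N_1,\sigma(N_2))$. By compactness, it has the independence property in a monadic expansion of some model of $\Th(N_1,\sigma(N_2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Theorem~\ref{char}, $M$ is a reduct of $\Pi(\lambda)$ and $Y$ is definable in $\Pi(\lambda)$. So $(M,Y)$ is a reduct of $\Pi(\lambda)$, and is monadically NFCP by the same theorem.

(2) Suppose first that $T$ is not monadically NFCP. Its models are infinite, as it is not purely monadic, so take $M\models T$ with universe $\lambda$. Then $M$ has rows by Theorem~\ref{char}, and $(\lambda,Y)$ has matchings by Lemma~\ref{match}. Proposition~\ref{overlay} gives $\sigma$ such that $(M,\sigma(Y))$ is not monadically NIP. This structure is isomorphic to $(\sigma^{-1}(M),Y)$, which is as required.

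Now suppose $Y$ is not definable in any monadically NFCP structure on $\lambda$. Then $(\lambda,Y)$ has rows by Theorem~\ref{char}. Since $T$ is not purely monadic, one of its models has matchings by Lemma~\ref{match}. As $\lambda\ge|T|$, compactness and L\"owenheim--Skolem give such a model $M$ with universe $\lambda$. By Proposition~\ref{overlay}, $(\sigma(M),Y)$ is not monadically NIP for some $\sigma$.
\end{proof}

\end{document}
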